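\documentclass{amsart}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remarks}{Remarks}

\title[A branching rule for all vector-valued characters]{A branching rule for all vector-valued characters of $U_q(\mathfrak{gl}_n)$}
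\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vector-valued characters of $U_q(\gl_n)$ are traces of intertwiners $V_\lambda\to V_\lambda\otimes U$. Venkateswaran and Sun expanded them in the Gelfand-Tsetlin basis for the special modules $U$ that produce Macdonald polynomials. We give the expansion for every weight module $U$. More generally, we compute all Gelfand-Tsetlin matrix coefficients of every intertwiner $V_{\bar\lambda}\to V_\lambda\otimes U$, where the highest weight modules are finite-dimensional or generic Verma modules. The branching coefficient is a homogeneous component of a product of two explicit hypergeometric series in the Chevalley generators, one attached to the source and one to the target. For finite-dimensional modules we also determine the limit $q\to0$.
\end{abstract}

\maketitle

\section{Introduction}

Schur functions are the characters of $GL_n$, and their expansion over Gelfand-Tsetlin patterns comes from restricting a representation along the chain $GL_n\supset GL_{n-1}\supset\cdots$. Macdonald polynomials have a comparable origin. By a theorem of Etingof and Kirillov \cite{EK}, $P_\lambda(x;q^2,q^{2k})$ is the trace of an intertwiner of $U_q(\gl_n)$-modules
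\begin{equation}\label{eq:EK}
V_{\lambda+(k-1)\rho}\to V_{\lambda+(k-1)\rho}\otimes U,\qquad U=V_{(k-1)(n-1,-1,\dots,-1)},
\end{equation}
divided by the same trace for $\lambda=0$. To make $t=q^k$ independent of $q$, one uses a Verma module and an infinite-dimensional analogue $W_t$ of $U$. Traces of this kind, called vector-valued characters, are defined for any $U$. They are the eigenfunctions of the matrix Macdonald-Ruijsenaars operators of Etingof and Varchenko \cite{EV2}.

For the intertwiners \eqref{eq:EK} and their Verma analogues, Venkateswaran \cite[Theorem 1.3]{Ven} found the branching rule from $\gl_n$ to $\gl_{n-1}$, and with it the diagonal coefficients in the Gelfand-Tsetlin basis. Sun \cite{Sun} then expressed these coefficients as Macdonald operators applied to a kernel. Both methods are tied to this particular $U$. The first uses the Pieri and branching rules of Macdonald polynomials. The second uses the Clebsch-Gordan coefficients for symmetric powers computed by Ali\v sauskas and Smirnov \cite{AS}.

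For general $U$ one meets the Clebsch-Gordan problem with multiplicities. There is a general formula for $n=3$ \cite{AST}, a reduction to $9j$-symbols of $U_q(\gl_{n-1})$ \cite{TD}, and, at $q=1$, a numerical algorithm \cite{AKHD}; see also \cite{Art} on the multiplicity problem and $6j$-symbols at $q=1$. In this paper we give one closed formula that holds for all $n$, all $U$ and all matrix coefficients. We are not aware of an earlier formula of this kind.

We need some notation to state it. Let $q$ be an indeterminate and let $\Bbbk$ be a field containing $\C(q)$. We write elements of $\Bbbk^\times$ as $q^y$ and call $y$ an \emph{exponent}, so that exponents form an additive group containing $\Z$. A \emph{weight} is a tuple of exponents. Put $[y]=(q^y-q^{-y})/(q-q^{-1})$, and define $[y]_r$ for all $r\in\Z$ by $[y]_0=1$ and $[y]_{r+1}=[y]_r[y+r]$.

A weight $\lambda$ is \emph{dominant} if $\lambda_i-\lambda_{i+1}\in\Z_+=\{0,1,\dots\}$ for all $i$. It is \emph{generic} if $[\lambda_i-\lambda_j+s]\ne0$ for all $i\neq j$ and $s\in\Z$. In either case we call it \emph{admissible}. The irreducible module $V_\lambda$ with highest weight vector $\xi_\lambda$ is then finite-dimensional or a Verma module, respectively. It restricts to $U_q(\gl_{n-1})$ as $\bigoplus_{\mu\preceq\lambda}V_\mu$. Here $\mu\preceq\lambda$ means that $\lambda_i-\mu_i\in\Z_+$ for $i<n$ and, in the dominant case, also $\mu_i-\lambda_{i+1}\in\Z_+$. The embeddings $V_\mu\subset V_\lambda$ are normalized in Section \ref{sec:back}.

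Let $U$ be any weight module and let $\phi:V_{\bar\lambda}\to V_\lambda\otimes U$ be an intertwiner. We allow infinite sums over the weights of $V_\lambda$ in the tensor product. Then $\phi$ is determined by its \emph{expectation value} $\langle\phi\rangle=(\xi_\lambda^*\otimes1)\phi(\xi_{\bar\lambda})\in U[\bar\lambda-\lambda]$. The problem is to find the expectation values of the $U_q(\gl_{n-1})$-intertwiners
\[
\phi_\mu^{\bar\mu}=(\Proj_{V_\mu}\otimes1)\circ\phi|_{V_{\bar\mu}},\qquad \mu\preceq\lambda,\quad\bar\mu\preceq\bar\lambda .
\]

Put $E_i=K_ie_i$ and $F_i=f_iK_i^{-1}$, and write $X^{(r)}=X^r/[1]_r$. Let $\cE$ and $\cF$ be the algebras generated by the $E_i$ and by the $F_i$. Let $Q$ be the root lattice and $Q_+$ its positive cone. We grade both algebras by giving $E_i$ and $F_i$ the degree $\alpha_i=\epsilon_i-\epsilon_{i+1}$. The component of degree $\beta$ is indicated by $[\beta]$, and it is zero for $\beta\notin Q_+$.

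\begin{definition}\label{def:EF}
For $\mu\preceq\lambda$ put $l_i=\lambda_i-i+1$, and for $i<n$ put $m_i=\mu_i-i+1$ and $d_i=\lambda_i-\mu_i$. Let $m_n$ be a formal symbol, used with the convention
\begin{equation}\label{eq:inf}
[y-m_n]=q^{-y}.
\end{equation}
Let $r=(r_{ij})_{1\le i<j\le n}$ run over arrays of nonnegative integers, with $r_{ij}=0$ for all other index pairs. Put
\begin{align*}
E^r&=\bigl(E_{n-1}^{(r_{n-1,n})}\bigr)\cdots\bigl(E_2^{(r_{23})}\cdots E_{n-1}^{(r_{2n})}\bigr)\bigl(E_1^{(r_{12})}\cdots E_{n-1}^{(r_{1n})}\bigr),
&\eta_{ij}&=\sum_{s\le i}r_{s,j+1}-\sum_{s<i}r_{sj},\\
F^r&=\bigl(F_1^{(r_{12})}\bigr)\bigl(F_2^{(r_{23})}F_1^{(r_{13})}\bigr)\cdots\bigl(F_{n-1}^{(r_{n-1,n})}\cdots F_1^{(r_{1n})}\bigr),
&\theta_{ij}&=\sum_{s<j}(r_{is}-r_{i-1,s}).
\end{align*}
Define the formal series
\begin{align*}
\bE_{\lambda/\mu}&=\sum_r\ \prod_{i<j}\frac{[m_i-l_{j-i}]_{r_{ij}}\,[l_{j-i}-l_j]_{\eta_{ij}-r_{ij}}}{[m_i-l_j]_{\eta_{ij}}}\;E^r,\\
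\bF_{\lambda/\mu}&=\sum_r\ \prod_{i<j}\frac{[l_{n+1+i-j}-m_j+1]_{r_{ij}}\,[m_i-l_{n+1+i-j}]_{\theta_{ij}}}{[m_i-m_j+1]_{\theta_{ij}+r_{ij}}}\;F^r .
\end{align*}
Finally put $\cN_{\lambda/\mu}=\prod_{i<j}[m_i-l_j]_{d_i}$, which is nonzero, and $\gamma=\sum_{i<n}d_i(\epsilon_i-\epsilon_n)$. The quantities attached to $\bar\mu\preceq\bar\lambda$ are written $\bar l_i,\bar m_i,\bar d_i,\bar\gamma$, with $\bar m_n=m_n$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\lambda,\bar\lambda$ be admissible, $\mu\preceq\lambda$ and $\bar\mu\preceq\bar\lambda$. For every weight module $U$ and every intertwiner $\phi:V_{\bar\lambda}\to V_\lambda\otimes U$ we have $\langle\phi_\mu^{\bar\mu}\rangle=c_{\lambda,\mu}^{\bar\lambda,\bar\mu}\,\langle\phi\rangle$, where $c_{\lambda,\mu}^{\bar\lambda,\bar\mu}\in U_q(\gl_n)$ is the finite sum
\begin{equation}\label{eq:main}
c_{\lambda,\mu}^{\bar\lambda,\bar\mu}=\frac{\cN_{\lambda/\mu}}{\cN_{\bar\lambda/\bar\mu}}\sum_{\beta\in Q_+}\bF_{\bar\lambda/\bar\mu}[\bar\gamma-\beta]\;\bE_{\lambda/\mu}[\gamma-\beta].
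\end{equation}
For fixed $d$ and $\bar d$, each summand is read as a rational function of the $q^{\lambda_i},q^{\bar\lambda_i}$ with values in $\cF[\bar\gamma-\beta]\otimes\cE[\gamma-\beta]$. This function is regular at all weights satisfying the hypotheses.
\end{theorem}

At generic weights every term in Definition \ref{def:EF} is finite. At dominant weights single terms may have poles, which cancel. One can then multiply $q^{\lambda_i},q^{\mu_i},q^{\bar\lambda_i},q^{\bar\mu_i}$ by $t^i$ and put $t=1$ after summing.

When $\bar\lambda=\lambda$ and $u=\langle\phi\rangle$, write $\Phi^u_\lambda(x)=\Tr(\phi\,x^h)$ for the vector-valued character. Also write $c_{\lambda,\mu}=c_{\lambda,\mu}^{\lambda,\mu}$. Gelfand-Tsetlin patterns are chains $\Lambda=(\lambda=\lambda^{(n)}\succeq\dots\succeq\lambda^{(1)})$, and $\xi_\Lambda$ denotes the corresponding basis vector.

\begin{corollary}\label{cor:branch}
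For every weight module $U$ and every admissible $\lambda$,
\[
\Phi_\lambda^u(x_1,\dots,x_n)=\sum_{\mu\preceq\lambda}x_n^{|\lambda|-|\mu|}\,\Phi_\mu^{c_{\lambda,\mu}u}(x_1,\dots,x_{n-1}),\qquad
c_{\lambda,\mu}=\sum_{0\le\beta\le\gamma}\bF_{\lambda/\mu}[\beta]\,\bE_{\lambda/\mu}[\beta].
\]
Moreover, the matrix coefficients of any intertwiner as in Theorem \ref{thm:main} are
\[
(\xi_\Lambda^*\otimes1)\,\phi(\xi_{\bar\Lambda})=c_2c_3\cdots c_n\langle\phi\rangle,\qquad c_s=c_{\lambda^{(s)},\lambda^{(s-1)}}^{\bar\lambda^{(s)},\bar\lambda^{(s-1)}}\in U_q(\gl_s).
\]
\end{corollary}

If $U$ is finite-dimensional and the weights are dominant, this gives all Clebsch-Gordan coefficients of $U_q(\gl_n)$. Multiplicities are labelled by expectation values, and we make no attempt to orthonormalize. For the modules in \eqref{eq:EK} and for $W_t$, the space $U[0]$ is a line. There $c_{\lambda,\mu}$ acts by the coefficient of \cite{Ven,Sun}, after the shift of weights by $(k-1)\rho$. The formulas of those papers are shorter in that case.

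In \cite{Ven} the coefficients are also shown to simplify as $q\to0$. For finite-dimensional modules this holds in general. Let $\lambda\in\Z^n$ be dominant, and let $U$ be finite-dimensional over $\C(q)$, with weights in $\Z^n$ and crystal base $(\cL(U),B(U))$. By \cite{Kas}, the intertwiners $V_\lambda\to V_\lambda\otimes U$ have a basis $\{\phi^b\}$ indexed by the $b\in B(U)$ of weight zero with $\varepsilon_i(b)\le\lambda_i-\lambda_{i+1}$ for all $i$. Here $\phi^b$ is any intertwiner that preserves the crystal lattices and sends the highest element $b_\lambda\in B(\lambda)$ to $b_\lambda\otimes b$.

\begin{theorem}\label{thm:crystal}
Let $u=\langle\phi^b\rangle$ and $\omega_i=\sum_{j=i}^{n-1}\varepsilon_j(b)$. Then $c_{\lambda,\mu}u\in\cL(U)$, and modulo $q\cL(U)$ we have
\[
c_{\lambda,\mu}u\equiv\begin{cases}b,&\text{if }\mu_i-\lambda_{i+1}\ge\varepsilon_i(b)\text{ for all }i,\\0,&\text{otherwise,}\end{cases}
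\qquad\quad \Phi^u_\lambda(x)\equiv x^\omega s_{\lambda-\omega}(x)\,b,
\]
where $s_{\lambda-\omega}$ is the Schur function.
\end{theorem}

For \eqref{eq:EK} we have $\varepsilon_i(b)=k-1$, and we recover the case $t=0$ of \cite[Theorem 1.4]{Ven}. We do not settle the question, raised there, of a crystal interpretation for independent $t$.

To prove Theorem \ref{thm:main} we first take for $U$ a tensor power of the vector representation. We identify it with a space of polynomials, in such a way that branching becomes a change of interpolation nodes. We then move the nodes one at a time. The identification is a form of the vertex-IRF transformation of Cremmer and Gervais \cite{CG}. That transformation was made universal in \cite{BRT}, and Kalmykov \cite{Kal} related its rational version to the polynomial representation of the degenerate affine Hecke algebra. The polynomials $p_i$ below are those that enter the weight functions of Tarasov and Varchenko \cite{TV}. The use of a summation theorem as a change of basis follows Rosengren's treatment of $6j$-symbols in rank one \cite{R}.

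\section{Background on quantum groups}\label{sec:back}

The algebra $U_q(\gl_n)$ has the usual generators $e_i,f_i,q^{\pm h_j}$, and $K_i=q^{h_i-h_{i+1}}$. We write $U^+$ and $U^-$ for the subalgebras generated by the $e_i$ and by the $f_i$. We use the coproduct
\[
\Delta(e_i)=e_i\otimes K_i^{-1}+1\otimes e_i,\qquad\Delta(f_i)=f_i\otimes1+K_i\otimes f_i,\qquad \Delta(q^{h_j})=q^{h_j}\otimes q^{h_j}.
\]
For a pattern $\Lambda$ put $l_{sj}=\lambda^{(s)}_j-j+1$. Let $\Lambda\pm\delta_{sj}$ be obtained by changing $\lambda_j^{(s)}$ by $\pm1$.

\begin{theorem}[\cite{J2,UTS}]\label{thm:GT}
For admissible $\lambda$, the module $V_\lambda$ has a basis $\{\xi_\Lambda\}$ in which $h_s$ has eigenvalues $|\lambda^{(s)}|-|\lambda^{(s-1)}|$, and the nonzero matrix entries of $e_s$ and $f_s$ are
\[
\langle\Lambda|e_s|\Lambda-\delta_{sj}\rangle=\frac{\prod_{i=1}^{s-1}[l_{sj}-l_{s-1,i}]}{\prod_{i\ne j}[l_{sj}-l_{si}]},\qquad
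\langle\Lambda|f_s|\Lambda+\delta_{sj}\rangle=-\frac{\prod_{i=1}^{s+1}[l_{sj}-l_{s+1,i}]}{\prod_{i\ne j}[l_{sj}-l_{si}]}.
\]
\end{theorem}

These are the transposes of the usual formulas. They describe the same module, since $V_\lambda$ is isomorphic to its contragredient under $e_i\leftrightarrow f_i$. The generic case follows from the dominant one. Indeed, at any fixed depth the defining relations are rational identities that hold for all sufficiently dominant $\lambda$. The resulting module has a highest weight vector and the character of the irreducible Verma module, so it is that module.

We identify $V_\mu$ with the span of the $\xi_\Lambda$ having $\lambda^{(n-1)}=\mu$, by deleting the top row. Its highest weight vector is denoted $\xi_{\lambda,\mu}$. If $\lambda$ is generic and $U$ is finite-dimensional with integral weights, then every $u\in U[\nu]$ is the expectation value of a unique intertwiner $\phi^u:V_{\lambda+\nu}\to V_\lambda\otimes U$ \cite{EV1}.

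Let $V$ be the vector representation, with basis $v_1,\dots,v_n$, where $f_iv_i=v_{i+1}$ and $e_iv_{i+1}=v_i$. The Hecke algebra $H_N$ has generators $T_1,\dots,T_{N-1}$ with $(T_s-q)(T_s+q^{-1})=0$. It acts on $V^{\otimes N}$ by module maps \cite{J1}, where $T_s$ acts in places $s,s+1$ by
\[
v_i\otimes v_i\mapsto q\,v_i\otimes v_i,\qquad v_j\otimes v_i\mapsto v_i\otimes v_j,\qquad v_i\otimes v_j\mapsto v_j\otimes v_i+(q-q^{-1})v_i\otimes v_j\qquad(i<j).
\]
The weight space $V^{\otimes N}[\nu]$ is generated by
\[
v^\nu=v_n^{\otimes\nu_n}\otimes\dots\otimes v_1^{\otimes\nu_1},
\]
and is induced from the character $T_s\mapsto q$ of the corresponding parabolic subalgebra. We call the places occupied by $v_i$ in $v^\nu$ the \emph{$i$th block}. For a block of size $M$, put $S_r=\sum_wq^{\ell(w)}T_w$, summed over the shortest representatives of $\mathfrak S_M/(\mathfrak S_r\times\mathfrak S_{M-r})$. The coproduct gives $f_i^{(r)}v^\nu=q^{-r\nu_{i+1}}S_rv^{\nu-r\alpha_i}$ with $S_r$ acting in block $i$ of $v^\nu$. It also gives $e_i^{(r)}v^\nu=q^{-r\nu_i}S_{\nu_{i+1}-r}v^{\nu+r\alpha_i}$ with $S_{\nu_{i+1}-r}$ acting in block $i+1$. Hence, for $0\le r\le M$,
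\begin{equation}\label{eq:EFv}
\begin{aligned}
F_i^{(r)}v^\nu&=q^{-r(M-r)-r}\,S_r\,v^{\nu-r\alpha_i}&&(M=\nu_i),\\
E_i^{(r)}v^\nu&=q^{-r(M-r)+r}\,S_{M-r}\,v^{\nu+r\alpha_i}&&(M=\nu_{i+1}).
\end{aligned}
\end{equation}

Let $\cP$ be the space of functions of the form $q^{(n-1)\zeta}P(z)$, where $z=q^{-2\zeta}$ and $P$ is a polynomial of degree less than $n$. It contains every product of $n-1$ factors $[\zeta-y]$. We define the value of such a function at $\zeta=m_n$ to be $(q-q^{-1})^{n-1}P(0)$. Thus $\prod_i[\zeta-y_i]$ has the value $q^{-\sum y_i}$ at $m_n$, and a product containing the factor $[\zeta-m_n]=q^{-\zeta}$ has the value $0$.

The algebra $H_N$ acts on $\cP^{\otimes N}$ by the Demazure-Lusztig operators \cite{L}
\begin{equation}\label{eq:DL}
T_sf=qf+\varrho_s\cdot(f|_{\zeta_s\leftrightarrow\zeta_{s+1}}-f),\qquad
\varrho_s=\frac{[\zeta_s-\zeta_{s+1}+1]}{[\zeta_s-\zeta_{s+1}]}=\frac{q^{-1}z_s-qz_{s+1}}{z_s-z_{s+1}} .
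\end{equation}
Note that $T_sf=qf$ exactly when $f$ is symmetric in $\zeta_s,\zeta_{s+1}$.

Finally, we use the rule $[y]_{r+s}=[y]_r[y+r]_s$ and the $q$-Pfaff-Saalsch\"utz sum \cite[(1.7.2)]{GR}. In our notation the latter reads
\begin{equation}\label{eq:PS}
[C-A]_M[C-B]_M=\sum_{r=0}^M\qbin Mr[A]_r[B]_r[C-A-B]_{M-r}[C+r]_{M-r},\qquad\qbin Mr=\frac{[1]_M}{[1]_r[1]_{M-r}}.
\end{equation}

\section{The Gelfand-Tsetlin expansion for tensor powers}\label{sec:tensor}

Throughout this section $\lambda$ is generic, $\mu\preceq\lambda$ and $U=V^{\otimes N}$. Let $\pi_\sigma$ be the projection onto $U[\sigma]$. We collect the branching coefficients in the linear operator $C=C(\lambda,\mu)$ on $U$ given by
\[
Cu=\sum_{\bar\mu\preceq\lambda+\nu}\bigl\langle(\phi^u)_\mu^{\bar\mu}\bigr\rangle,\qquad u\in U[\nu].
\]
The term $\bar\mu$ has the weight $\sigma$ with $\sigma_j=\bar\mu_j-\mu_j$ for $j<n$ and $|\sigma|=N$, so it equals $\pi_\sigma Cu$. Since $H_N$ acts by module maps, it commutes with $C$.

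We begin with $N=1$. These coefficients are classical (see for instance \cite{GI}), and we derive them in order to fix the normalization. Put
\[
L_i^\lambda(\zeta)=\prod_{s\ne i}\frac{[\zeta-l_s]}{[l_i-l_s]}\in\cP,\qquad g_i(\lambda)=q^i\prod_{s<i}[l_i-l_s].
\]
Define $g_j(\mu)$ in the same way for $j<n$, and put $g_n(\mu)=q^{n-m_1-\dots-m_{n-1}}$. By convention $\mu+\epsilon_n=\mu$.

\begin{lemma}\label{lem:vector}
For $N=1$ we have $Cv_i=\sum_{j=1}^nC_{ji}v_j$ with $C_{ji}=\dfrac{g_i(\lambda)}{g_j(\mu)}L_i^\lambda(m_j)$.
\end{lemma}

\begin{proof}
Write $\phi^{v_i}=\sum_s\phi_s\otimes v_s$. The $v_n$-components of the intertwining relations show that $\phi_n$ commutes with $U_q(\gl_{n-1})$ and that
\begin{equation}\label{eq:comp}
\phi_ne_{n-1}=q\,e_{n-1}\phi_n,\qquad K_{n-1}\phi_{n-1}=\phi_nf_{n-1}-f_{n-1}\phi_n .
\end{equation}
So $\phi_n$ maps $V_\mu\subset V_{\lambda+\epsilon_i}$ to $V_\mu\subset V_\lambda$ by the scalar $C_{ni}$, and it kills the summands absent from $V_\lambda$. The entries of $e_{n-1}$ in Theorem \ref{thm:GT} are nonzero and do not involve the top row. The first relation therefore gives $C_{ni}=\kappa_i(\lambda)q^{|\mu|}$, with $\kappa_i(\lambda)$ independent of $\mu$. For $n=1$ this holds with $\kappa_1=1$.

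Let $j<n$ and $\mu+\epsilon_j\preceq\lambda+\epsilon_i$. Take the entry of the second relation in \eqref{eq:comp} from a pattern $(\lambda+\epsilon_i,\mu+\epsilon_j,\tau,\dots)$ to the pattern $(\lambda,\mu,\tau,\dots)$. By the previous paragraph in rank $n-1$, the entry of $\phi_{n-1}$ is $C_{ji}\kappa_j(\mu)q^{|\tau|}$. The element $K_{n-1}$ contributes $q^{2|\mu|-|\lambda|-|\tau|}$. Using $q[y]-[y-1]=q^y$ with $y=m_j-l_i$, we find
\begin{equation}\label{eq:Cji}
C_{ji}=\frac{\kappa_i(\lambda)}{\kappa_j(\mu)}\,q^{|\lambda|-|\mu|+m_j-l_i}\,\frac{\prod_{s\ne i}[m_j-l_s]}{\prod_{s\ne j,\,s<n}[m_j-m_s]}.
\end{equation}
If $\mu+\epsilon_j\not\preceq\lambda$, the term $f_{n-1}\phi_n$ is absent. But then $j=i$ and $y=0$, so the computation is unchanged. If $\mu+\epsilon_j\not\preceq\lambda+\epsilon_i$, then $j\ne i$ and $m_j=l_j$, and both sides of \eqref{eq:Cji} vanish.

For $\mu=(\lambda_1,\dots,\lambda_{n-1})$ we have $C_{ii}=1$. This gives $\kappa_n(\lambda)=q^{\lambda_n-|\lambda|}$, and $\kappa_i(\lambda)=q^{-\lambda_n}\kappa_i(\lambda_1,\dots,\lambda_{n-1})/[l_i-l_n]$ for $i<n$. Hence $\kappa_i(\lambda)=q^{\lambda_i-|\lambda|}/\prod_{s>i}[l_i-l_s]$. Substituting this in $C_{ni}$ and in \eqref{eq:Cji} proves the lemma.
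\end{proof}

For a word $I=(i_1,\dots,i_N)$ in the letters $1,\dots,n$, put $\lambda^{I,s}=\lambda+\epsilon_{i_1}+\dots+\epsilon_{i_{s-1}}$. Compose the intertwiners
\[
g_{i_s}(\lambda^{I,s})^{-1}\,\phi^{v_{i_s}}:V_{\lambda^{I,s+1}}\to V_{\lambda^{I,s}}\otimes V,\qquad s=N,\dots,1,
\]
so that the map with index $s$ creates the $s$th tensor factor. Let $u_I\in V^{\otimes N}$ be the expectation value of the composite. Define $u'_I\in V^{\otimes N}$ in the same way from $\mu$ and $U_q(\gl_{n-1})$.

The coefficient of $v_{i_1}\otimes\dots\otimes v_{i_N}$ in $u_I$ is $\prod_sg_{i_s}(\lambda^{I,s})^{-1}$. Any other word $J$ occurring in $u_I$ is a rearrangement of $I$ with $\epsilon_{j_1}+\dots+\epsilon_{j_s}\le\epsilon_{i_1}+\dots+\epsilon_{i_s}$ for all $s$, as one sees from the weights of the intermediate modules. Thus the $u_I$ form a basis. If $I$ is the weakly decreasing word of weight $\nu$, then
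\begin{equation}\label{eq:decr}
u_I=v^\nu\Big/\prod_sg_{i_s}(\lambda^{I,s}).
\end{equation}
The same statements hold for the $u'_I$.

Let $l^I$ be the point whose $s$th coordinate is $l_{i_s}+\#\{s'<s:i_{s'}=i_s\}$. Define $m^I$ in the same way, except that the coordinate is $m_n$ whenever $i_s=n$. Define maps $\cP^{\otimes N}\to V^{\otimes N}$ by
\[
\ev(f)=\sum_If(l^I)\,u_I,\qquad\ev'(f)=\sum_If(m^I)\,u'_I .
\]

\begin{proposition}\label{prop:ev}
The maps $\ev$ and $\ev'$ are bijective, and $C\circ\ev=\ev'$.
\end{proposition}

\begin{proof}
Put $f_I=\prod_sL_{i_s}^{\lambda^{I,s}}(\zeta_s)$. Looking at the first place where two words differ gives $f_I(l^J)=\delta_{IJ}$. So the $f_I$ form a basis and $\ev(f_I)=u_I$. The same construction shows that $\ev'$ is bijective, because the $n$ possible nodes at each step give distinct values of $z$.

Now decompose each intermediate module in the composite defining $u_I$ under $U_q(\gl_{n-1})$, and apply Lemma \ref{lem:vector} to each factor. This gives $Cu_I=\sum_Jf_I(m^J)u'_J$, summed over the words $J$ with $\mu^{J,s}\preceq\lambda^{I,s}$ for $1\le s\le N+1$. For any other word, the factor of $f_I(m^J)$ at the first step violating this condition is zero. Hence $Cu_I=\ev'(f_I)$.
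\end{proof}

\begin{proposition}\label{prop:hecke}
The maps $\ev$ and $\ev'$ are $H_N$-linear.
\end{proposition}

\begin{proof}
Let $\tilde I$ be obtained from $I$ by interchanging places $s$ and $s+1$. By \eqref{eq:DL},
\begin{equation}\label{eq:semi}
(T_sf)(l^I)=\begin{cases}qf(l^I),&i_s=i_{s+1},\\ qf(l^I)+\varrho_s(l^I)\bigl(f(l^{\tilde I})-f(l^I)\bigr),&i_s\ne i_{s+1}.\end{cases}
\end{equation}
The same rule holds at the points $m^I$. There $\varrho_s=q$ if $i_s=n\neq i_{s+1}$, and $\varrho_s=q^{-1}$ if $i_s\ne n=i_{s+1}$. So $\ev$ is $H_N$-linear if and only if $T_s$ acts by the rule \eqref{eq:semi} on coordinates in the basis $\{u_I\}$, and likewise for $\ev'$ and $\{u'_I\}$. The two assertions are equivalent, since $C$ is invertible and commutes with $H_N$.

We use induction on $n$. For $n=1$ the assertion on $\{u_I\}$ is trivial. For $n\ge2$ we prove the assertion on $\{u'_I\}$. It suffices to treat $N=2$. Indeed, a linear relation among expectation values of two-step composites holds for the composites themselves, and can then be composed with the remaining steps.

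For two letters less than $n$, the rule is the assertion on $\{u_I\}$ in rank $n-1$. The vector $u'_{nn}$ is a multiple of $v_n\otimes v_n$, so it has eigenvalue $q$. Finally, let $j<n$ and $g=g_j(\mu)g_n(\mu)$. Since $g_n(\mu+\epsilon_j)=q^{-1}g_n(\mu)$, we have $u'_{nj}=g^{-1}v_n\otimes v_j$ and $u'_{jn}=qg^{-1}v_j\otimes v_n$. Thus
\[
T_1(Au'_{nj}+Bu'_{jn})=qB\,u'_{nj}+\bigl(qB+q^{-1}(A-B)\bigr)u'_{jn},
\]
which is the required rule.
\end{proof}

Next we construct inverses, up to scalars, to the two evaluation maps. For tuples $a=(a_2,\dots,a_n)$ and $b=(b_1,\dots,b_{n-1})$ put
\[
p_i(\zeta)=q^i\prod_{j<i}[\zeta-b_j]\prod_{j>i}[\zeta-a_j]\in\cP .
\]
An entry of $a$ is allowed to be $m_n-1$, in the sense of \eqref{eq:inf}. The function $p_n^{\otimes\nu_n}\otimes\dots\otimes p_1^{\otimes\nu_1}$ is symmetric in each block. So there is a unique $H_N$-linear map
\[
\Theta(a,b):V^{\otimes N}\to\cP^{\otimes N},\qquad v^\nu\mapsto p_n^{\otimes\nu_n}\otimes\dots\otimes p_1^{\otimes\nu_1}\quad\text{for all }\nu.
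\]
Now fix weights $\nu,\sigma$ of $V^{\otimes N}$. Put $\bar l_j=l_j+\nu_j$, and $\bar m_j=m_j+\sigma_j$ for $j<n$. Define
\begin{align*}
\Theta_0&=\Theta\bigl((\bar l_2,\dots,\bar l_n),(l_1,\dots,l_{n-1})\bigr),\\
\Theta_1&=\Theta\bigl((\bar m_2-1,\dots,\bar m_n-1),(m_1,\dots,m_{n-1})\bigr).
\end{align*}

\begin{lemma}\label{lem:local}
We have
\[
\ev\circ\,\Theta_0\circ\pi_\nu=\prod_{i<j}[l_i-\bar l_j]_{\nu_i}\cdot\pi_\nu,\qquad
\pi_\sigma\circ\ev'\circ\,\Theta_1=\prod_{i<j}[m_i-\bar m_j+1]_{\sigma_i}\cdot\pi_\sigma .
\]
\end{lemma}

\begin{proof}
All maps are $H_N$-linear, so it suffices to apply them to the vectors $v^\tau$. In both cases the first occurrence of a letter $j<n$ in a word has coordinate $b_j$, and $p_i(b_j)=0$ for $i>j$. Hence, in a word that contributes, every letter in the $i$th block is at least $i$.

In the first formula $\tau=\nu$. Suppose a contributing word differs from the decreasing word of weight $\nu$. At the first difference, some block $i$ contains a letter $j>i$, and this is its $(\nu_j+1)$th occurrence. Its coordinate is $\bar l_j=a_j$, where $p_i$ vanishes. So only the decreasing word contributes.

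In the second formula only words of weight $\sigma$ matter. The last occurrence of a letter $j$ has coordinate $\bar m_j-1$ if $j<n$, and $m_n$ if $j=n$. The function $p_i$ vanishes there for $i<j$. Hence every letter in the $i$th block is also at most $i$. So $\tau=\sigma$, and again only the decreasing word contributes.

For the decreasing word, the factors $q^i\prod_{j<i}[\zeta-b_j]$ of the $p_i$ cancel the denominator in \eqref{eq:decr}. The remaining factors give the stated products.
\end{proof}

It remains to compare $\Theta_0$ with $\Theta_1$. We do this by elementary moves, each of which changes a single $p_i$.

\begin{lemma}\label{lem:move}
The following identities hold whenever the denominators are nonzero.
\begin{enumerate}
\item Let $b'$ be obtained from $b$ by interchanging $b_i$ and $b_{i+1}$ or, if $i=n-1$, by changing $b_{n-1}$ arbitrarily. On vectors with $h_{i+1}=M$,
\[
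\Theta(a,b')=\Theta(a,b)\sum_{r=0}^M\frac{[b_i-b'_i]_r\,[b'_i-a_{i+1}]_{M-r}}{[b_i-a_{i+1}]_M}\,E_i^{(r)} .
\]
\item Let $a'$ be obtained from $a$ by interchanging $a_i$ and $a_{i+1}$ or, if $i=1$, by changing $a_2$ arbitrarily. On vectors with $h_i=M$,
\[
\Theta(a',b)=\Theta(a,b)\sum_{r=0}^M\frac{[a'_{i+1}-a_{i+1}]_r\,[b_i-a'_{i+1}]_{M-r}}{[b_i-a_{i+1}]_M}\,F_i^{(r)} .
\]
\end{enumerate}
The entries in the coefficients are ordinary exponents, except that $a_{i+1}=m_n-1$ is allowed in (2).
\end{lemma}

\begin{proof}
In (1) only $p_{i+1}$ changes, and in (2) only $p_i$ changes. Abbreviate $a_{i+1},a'_{i+1},b_i,b'_i$ to $a,a',b,b'$. Then $p_i=\Pi\cdot[\zeta-a]$ and $p_{i+1}=q\Pi\cdot[\zeta-b]$ with a common factor $\Pi(\zeta)$.

Apply (2) to $v^\nu$, use \eqref{eq:EFv}, and call the variables of the $i$th block $\zeta_1,\dots,\zeta_M$. Multiplication by $\prod_s\Pi(\zeta_s)$ commutes with $S_r$. So we must show that
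\[
[b-a]_M\prod_{s=1}^M[\zeta_s-a']=\sum_r[a'-a]_r[b-a']_{M-r}\;q^{-r(M-r)}S_r\Bigl(\prod_{s\le r}[\zeta_s-b]\prod_{s>r}[\zeta_s-a]\Bigr).
\]
Each $T_s$ acts by $q$ on both sides, so both are symmetric. Up to the factor $q^{\sum\zeta_s}$, they have degree at most one in each $z_s$. They are therefore linear combinations of elementary symmetric polynomials. Such a combination is determined by its restriction to the line $\zeta_s=\zeta+s-1$, since the $j$th elementary symmetric polynomial restricts to a nonzero multiple of $z^j$.

On this line $T_sf=qf$ for every $f$. So $q^{-r(M-r)}S_r$ may be replaced by $\qbin Mr$, and the identity becomes
\[
[b-a]_M[\zeta-a']_M=\sum_r\qbin Mr[a'-a]_r[\zeta-b]_r[b-a']_{M-r}[\zeta-a+r]_{M-r}.
\]
This is \eqref{eq:PS} with $(A,B,C)=(a'-a,\zeta-b,\zeta-a)$. Every term contains exactly $M$ factors of the form $[y-a]$. Comparing the coefficients of $q^{Ma}$ gives the case $a=m_n-1$.

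In the same way, (1) reduces to
\[
[b-a]_M[\zeta-b']_M=\sum_r\qbin Mr[b-b']_r[b'-a]_{M-r}[\zeta-b]_{M-r}[\zeta-a+M-r]_r .
\]
Put $y=1-M-\zeta$ and use $[x]_s=(-1)^s[1-s-x]_s$ in the factors containing $\zeta$. The result is \eqref{eq:PS} with $(A,B,C)=(b-b',y+a,y+b)$.
\end{proof}

\begin{proposition}\label{prop:tensor}
Let $u\in V^{\otimes N}[\nu]$, $\bar\lambda=\lambda+\nu$ and $\bar\mu\preceq\bar\lambda$. Then
\[
\bigl\langle(\phi^u)^{\bar\mu}_\mu\bigr\rangle=\frac{\cN_{\lambda/\mu}}{\cN_{\bar\lambda/\bar\mu}}\sum_{\beta\in Q}\bF_{\bar\lambda/\bar\mu}[\bar\gamma-\beta]\;\bE_{\lambda/\mu}[\gamma-\beta]\,u .
\]
\end{proposition}

\begin{proof}
Both sides have weight $\sigma=\nu+\gamma-\bar\gamma$, and we may assume that $\sigma$ is a weight of $V^{\otimes N}$. The left side is $\pi_\sigma Cu$, and the sum on the right is $\pi_\sigma\bF_{\bar\lambda/\bar\mu}\bE_{\lambda/\mu}u$.

We pass from the parameters of $\Theta_0$ to those of $\Theta_1$ in two stages. In each move the old tuple is the primed one in Lemma \ref{lem:move}. This yields $\Theta_0=\Theta_1R$, where $R$ is the product of the operators of the moves and earlier moves act first. All denominators below are nonzero because $\lambda$ is generic.

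\emph{First stage.} For $i=1,\dots,n-1$ in turn, start from $b=(m_1,\dots,m_{i-1},l_1,\dots,l_{n-i})$. Replace the last entry by $m_i$ and move it left to place $i$. For $j=n,\dots,i+1$, call $(i,j)$ the move that puts $m_i$ in place $j-1$. That place was held by $l_{j-i}$. Choose the term $E_{j-1}^{(r_{ij})}$ in each move. These terms multiply to $E^r$. Starting from $u$, we have $h_j=\nu_j+\eta_{ij}$ just before the move $(i,j)$. Its coefficient is therefore
\[
\frac{[l_{j-i}-\bar l_j]_{\nu_j}}{[m_i-\bar l_j]_{\nu_j}}\cdot\frac{[m_i-l_{j-i}]_{r_{ij}}[l_{j-i}-l_j]_{\eta_{ij}-r_{ij}}}{[m_i-l_j]_{\eta_{ij}}} .
\]

\emph{Second stage.} For $j=n,\dots,2$ in turn, start from $a=(\bar l_{n+2-j},\dots,\bar l_n,\bar m_{j+1}-1,\dots,\bar m_n-1)$. Replace $a_2$ by $\bar m_j-1$ and move it right until it is the entry $a_j$. For $i=1,\dots,j-1$, call $(i,j)$ the move that makes it the entry $a_{i+1}$. That entry was $\bar l_{n+1+i-j}$. Choose the terms $F_i^{(r_{ij})}$ for a second array $r$. They multiply to $F^r$. If the final weight is $\sigma$, then $h_i=\sigma_i+\theta_{ij}$ just after the move $(i,j)$. Its coefficient is therefore
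\[
\frac{[m_i-\bar l_{n+1+i-j}]_{\sigma_i}}{[m_i-\bar m_j+1]_{\sigma_i}}\cdot\frac{[\bar l_{n+1+i-j}-\bar m_j+1]_{r_{ij}}[\bar m_i-\bar l_{n+1+i-j}]_{\theta_{ij}}}{[\bar m_i-\bar m_j+1]_{\theta_{ij}+r_{ij}}} .
\]

The second fractions in these two displays are those of Definition \ref{def:EF}. Reindexing the numerators of the first fractions, we obtain
\[
\pi_\sigma Ru=\prod_{i<j}\frac{[l_i-\bar l_j]_{\nu_j}\,[m_i-\bar l_j]_{\sigma_i}}{[m_i-\bar l_j]_{\nu_j}\,[m_i-\bar m_j+1]_{\sigma_i}}\cdot\pi_\sigma\bF_{\bar\lambda/\bar\mu}\bE_{\lambda/\mu}u .
\]
By Proposition \ref{prop:ev} and Lemma \ref{lem:local},
\[
\prod_{i<j}[l_i-\bar l_j]_{\nu_i}\cdot\pi_\sigma Cu=\pi_\sigma\ev'(\Theta_0u)=\pi_\sigma\ev'(\Theta_1Ru)=\prod_{i<j}[m_i-\bar m_j+1]_{\sigma_i}\cdot\pi_\sigma Ru .
\]
Thus $\pi_\sigma Cu$ is $\pi_\sigma\bF_{\bar\lambda/\bar\mu}\bE_{\lambda/\mu}u$ times a product over $i<j$. With $y=m_i-\bar l_j$, the factor for $(i,j)$ is
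\[
\frac{[y+d_i]_{\nu_j}}{[y]_{\nu_j}}\cdot\frac{[y]_{\sigma_i}}{[y+d_i]_{\nu_i}}
=\frac{[y+\nu_j]_{d_i}\,[y]_{\sigma_i}}{[y]_{d_i+\nu_i}}
=\frac{[m_i-l_j]_{d_i}}{[\bar m_i-\bar l_j]_{\bar d_i}},
\]
because $d_i+\nu_i=\sigma_i+\bar d_i$. The product of these factors is $\cN_{\lambda/\mu}/\cN_{\bar\lambda/\bar\mu}$.
\end{proof}

\section{Algebraically independent weights and arbitrary modules}

We now show that the branching coefficient is given by a universal element, which depends rationally on the two highest weights and has no poles at admissible ones. Proposition \ref{prop:tensor} then identifies this element.

\begin{lemma}\label{lem:univ}
Let $X\in U^+$ and $Y\in U^-$ have weights $\gamma$ and $-\bar\gamma$. There is a Laurent polynomial $Z_{X,Y}$ in the $q^{\lambda_i},q^{\bar\lambda_i}$, with values in $\bigoplus_{\beta\in Q_+}\cF[\bar\gamma-\beta]\otimes\cE[\gamma-\beta]$, such that
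\[
(\xi^*_\lambda X\otimes1)\,\phi(Y\xi_{\bar\lambda})=Z_{X,Y}\langle\phi\rangle
\]
for all $\lambda,\bar\lambda$, all weight modules $U$ and all intertwiners $\phi:V_{\bar\lambda}\to V_\lambda\otimes U$.
\end{lemma}

\begin{proof}
Denote the left side by $\{X,Y\}$, for arbitrary $X,Y\in U_q(\gl_n)$. The intertwining property and the relation $e_i\xi_{\bar\lambda}=0$ give
\[
\{X,f_iY\}=\{Xf_i,Y\}+F_iK_i\{XK_i,Y\},\qquad\{Xe_i,1\}=-E_i\{X,1\}.
\]
Each $K_i$ here acts by a monomial in $q,q^{\lambda_j},q^{\bar\lambda_j}$. Since $\xi_\lambda^*f_i=0$, the covector $\xi_\lambda^*Xf_i$ is a combination of covectors $\xi_\lambda^*X'$ with $X'\in U^+$ of weight $\gamma-\alpha_i$. Its coefficients are Laurent polynomials. So the first relation reduces us to $Y=1$, and the second then reduces us to $X=1$.
\end{proof}

Fix $d\in\Z_+^{n-1}$. Let the $q^{\lambda_i}$ be independent variables over $\Bbbk$, and put $\mu_i=\lambda_i-d_i$. Since $V_\lambda$ is an irreducible Verma module, there are unique $Y_d\in U^-$ and $X_d\in U^+$, with coefficients rational in the $q^{\lambda_i}$, such that
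\begin{equation}\label{eq:XY}
\xi_{\lambda,\mu}=Y_d\,\xi_\lambda,\qquad\xi^*_{\lambda,\mu}=\xi^*_\lambda X_d .
\end{equation}

\begin{lemma}\label{lem:reg}
Let $\lambda^\circ$ be admissible, put $\mu^\circ_i=\lambda_i^\circ-d_i$, and suppose $\mu^\circ\preceq\lambda^\circ$. Then $X_d$ and $Y_d$ are regular at $\lambda^\circ$, and their values satisfy \eqref{eq:XY} in $V_{\lambda^\circ}$.
\end{lemma}

\begin{proof}
We use the extremal projector $P$ of $U_q(\gl_{n-1})$ \cite{KT}. On vectors of weight $\mu$ in a module whose weights are bounded above, $P$ is given by a terminating series in $U_q(\gl_{n-1})$. Its coefficients are rational in the $q^{\mu_i}$, with denominators that are products of factors $[m_i-m_j+s]$, where $i<j<n$ and $s\ge1$. It maps these vectors to vectors killed by $e_1,\dots,e_{n-2}$, and it fixes every vector with that property. In particular $P$ is regular at $\mu^\circ$.

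Choose a homogeneous $Y\in U^-$ with $Y\xi_{\lambda^\circ}=\xi_{\lambda^\circ,\mu^\circ}$. Write $PY\xi_\lambda=Y'\xi_\lambda$ with $Y'\in U^-$. Then $Y'$ is regular at $\lambda^\circ$, and its value there also sends $\xi_{\lambda^\circ}$ to $\xi_{\lambda^\circ,\mu^\circ}$. Since the restriction to $U_q(\gl_{n-1})$ is multiplicity-free, $Y'=\chi Y_d$ for a rational function $\chi$.

Choose a monomial $X$ in the $e_i$ with $\xi^*_{\lambda^\circ}X\xi_{\lambda^\circ,\mu^\circ}\ne0$. Then
\[
\chi=\frac{\xi_\lambda^*XY'\xi_\lambda}{\xi_\lambda^*X\xi_{\lambda,\mu}} .
\]
The numerator is regular at $\lambda^\circ$, with value $\xi^*_{\lambda^\circ}X\xi_{\lambda^\circ,\mu^\circ}$. Compute the denominator by Theorem \ref{thm:GT}. In every pattern that occurs, the $j$th entry of each lower row lies in $\{\mu_j,\mu_j+1,\dots,\lambda_j\}$. Such a pattern specializes to a pattern of $V_{\lambda^\circ}$, because in the dominant case $\mu^\circ_j-\lambda^\circ_{j+1}\in\Z_+$. So the denominator specializes term by term to the same value. Hence $\chi$ is regular at $\lambda^\circ$ with value $1$, which proves the claim for $Y_d$.

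The same argument in the contragredient module, with the transposed matrices, proves the claim for $X_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $d$ and $\bar d$. Expand $X_d$ and $Y_{\bar d}$ in bases of $U^+$ and $U^-$, and apply Lemmas \ref{lem:univ} and \ref{lem:reg}. We obtain a rational function $Z=\sum_{\beta\in Q_+}Z_\beta$ of the $q^{\lambda_i},q^{\bar\lambda_i}$, where $Z_\beta$ takes values in $\cF[\bar\gamma-\beta]\otimes\cE[\gamma-\beta]$. Each $Z_\beta$ is regular at all weights allowed in the theorem, and $\langle\phi^{\bar\mu}_\mu\rangle=Z\langle\phi\rangle$ for every $\phi$. Put $Z_\beta=0$ for $\beta\in Q\setminus Q_+$. It remains to show that
\[
D_\beta=Z_\beta-\frac{\cN_{\lambda/\mu}}{\cN_{\bar\lambda/\bar\mu}}\,\bF_{\bar\lambda/\bar\mu}[\bar\gamma-\beta]\otimes\bE_{\lambda/\mu}[\gamma-\beta]
\]
vanishes identically for every $\beta\in Q$.

Suppose not. Choose $\beta$ with $D_\beta\ne0$ such that $\alpha=\gamma-\beta\in Q_+$ is minimal. Keep the $q^{\lambda_i}$ independent, and put $\bar\lambda=\lambda+\nu$, where $\nu\in\Z^n$ has $\nu_n$ and all $\nu_i-\nu_{i+1}$ large. Then $W=V_{\nu+\alpha}$ is a submodule of $V^{\otimes|\nu|}$. By Proposition \ref{prop:tensor}, $\sum_{\beta'}D_{\beta'}$ annihilates $W[\nu]$.

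The space $\cE[\alpha']$ annihilates $W[\nu]$ unless $\alpha'\le\alpha$. By minimality, $D_\beta$ alone annihilates $W[\nu]$. Its action factors through the line $W[\nu+\alpha]$. Since $\nu$ is large, $W$ and its contragredient agree with the Verma module at the depths involved. So the maps
\[
\cE[\alpha]\to\Hom\bigl(W[\nu],W[\nu+\alpha]\bigr),\qquad\cF[\bar\gamma-\beta]\to\Hom\bigl(W[\nu+\alpha],W\bigr)
\]
are injective. Hence $D_\beta$ vanishes at $\bar\lambda=\lambda+\nu$. The points $q^\nu$ obtained in this way are Zariski dense. So $D_\beta=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:branch}]
Only the blocks $\phi^\mu_\mu$ contribute to the trace, and $x_n^{h_n}$ acts on $V_\mu$ by $x_n^{|\lambda|-|\mu|}$. With Theorem \ref{thm:main} this gives the branching rule. For the matrix coefficients, apply the theorem in ranks $n,n-1,\dots,2$. In rank $1$ the modules are one-dimensional, so the expectation value is the required coefficient.
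\end{proof}

\begin{remarks}
(1) The proof shows that the terms with $\beta\in Q\setminus Q_+$ vanish. So the sum in \eqref{eq:main} is the whole component of weight $\gamma-\bar\gamma$ of the product $\bF_{\bar\lambda/\bar\mu}\bE_{\lambda/\mu}$.

(2) For $n=2$, $\ell=\lambda_1-\lambda_2$ and $d=\lambda_1-\mu_1$, the formula reads
\[
c_{\lambda,\mu}=\sum_{r=0}^dq^{r(\ell-d+1)}\frac{[-d]_r}{[\ell-r+1]_r}\,f_1^{(r)}e_1^{(r)} .
\]

(3) Let $n=3$ and $\mu=(\lambda_1-1,\lambda_2)$. With $A=l_1-l_2$ and $B=l_1-l_3-1$ we get
\[
c_{\lambda,\mu}=1-\frac{F_1E_1}{[A][A-1]}+q^B\,\frac{\bigl([A]F_2F_1-[A-1]F_1F_2\bigr)\bigl([A]E_2E_1-[A-1]E_1E_2\bigr)}{[A][A-1][B]} .
\]
On the zero weight line of the module $U$ in \eqref{eq:EK}, this element acts by
\[
\frac{[A-k][A+k-1]}{[A][A-1]}\Bigl(1-q^B\frac{[k][k-1]}{[B]}\Bigr).
\]
\end{remarks}

\section{The $q\to0$ limit}

This section uses only the following facts from \cite{Kas}, and not the explicit form of \eqref{eq:main}. Every crystal base is isomorphic to a direct sum of crystal bases $(\cL(\lambda),B(\lambda))$ of irreducible modules. A tensor product of crystal bases is a crystal base. On $p\otimes b$, the operator $\tilde e_i$ acts in the first factor if $\varphi_i(p)\ge\varepsilon_i(b)$, and $\tilde f_i$ acts in the first factor if $\varphi_i(p)>\varepsilon_i(b)$. Otherwise they act in the second factor. In particular,
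\begin{equation}\label{eq:eps}
\varepsilon_i(p\otimes b)=\varepsilon_i(p)+\max\bigl(0,\varepsilon_i(b)-\varphi_i(p)\bigr).
\end{equation}

Keep the notation of Theorem \ref{thm:crystal}, and write $\phi^b$ also for the induced embedding $B(\lambda)\to B(\lambda)\otimes B(U)$. The weights $\omega$ and $\lambda-\omega$ are dominant. We realize $B(\lambda)$ as the component of $b_{\lambda-\omega}\otimes b_\omega$ in $B(\lambda-\omega)\otimes B(\omega)$.

\begin{lemma}\label{lem:fixed}
Let $S$ be the set of $p\in B(\lambda)$ such that $\phi^b(p)=p\otimes b'$ for some $b'$. Then always $b'=b$, and $S=B(\lambda-\omega)\otimes b_\omega$.
\end{lemma}

\begin{proof}
Suppose $\phi^b(p)=p\otimes b'$. Since $\phi^b$ preserves $\varepsilon_i$, formula \eqref{eq:eps} gives $\varphi_i(p)\ge\varepsilon_i(b')$ for all $i$. If $\tilde e_ip\ne0$, it follows that $\phi^b(\tilde e_ip)=\tilde e_ip\otimes b'$ and $\varphi_i(\tilde e_ip)>\varepsilon_i(b')$. Raising $p$ to $b_\lambda$, we find that $b'=b$. We also find that $p$ is reached from $b_\lambda$ by arrows $p'\to\tilde f_ip'$ with $\varphi_i(p')>\varepsilon_i(b)$. Conversely, such an arrow leads from an element of $S$ to an element of $S$. So $S$ is exactly the set reached from $b_\lambda$ by these arrows.

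For $p''\in B(\lambda-\omega)$ we have $\varphi_i(p''\otimes b_\omega)=\varphi_i(p'')+\varepsilon_i(b)$. The allowed arrows out of $p''\otimes b_\omega$ are thus those with $\tilde f_ip''\neq0$, and they lead to $\tilde f_ip''\otimes b_\omega$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crystal}]
Compute the trace in a weight basis of $\cL(\lambda)$ that lifts $B(\lambda)$. By Lemma \ref{lem:fixed}, its reduction is $\sum_{p\in S}x^{\operatorname{wt}p}\,b=x^\omega s_{\lambda-\omega}(x)\,b$.

The restriction to $U_q(\gl_{n-1})$ is multiplicity-free. So the crystal base of $V_\lambda$ is the direct sum of crystal bases of the summands $V_\mu$. A scalar multiple of $\xi_{\lambda,\mu}$ therefore lifts the $\gl_{n-1}$-highest element $p_\mu$ of weight $\mu$. The diagonal coefficient $c_{\lambda,\mu}u=\langle(\phi^b)^\mu_\mu\rangle$ does not depend on this scalar. Hence it lies in $\cL(U)$, and it reduces to $b$ if $p_\mu\in S$ and to $0$ otherwise.

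By \eqref{eq:eps}, $p''\otimes b_\omega$ is $\gl_{n-1}$-highest exactly when $p''$ is. So $p_\mu\in S$ if and only if $\mu-(\omega_1,\dots,\omega_{n-1})\preceq\lambda-\omega$. Given $\mu\preceq\lambda$, this says that $\mu_i-\lambda_{i+1}\ge\varepsilon_i(b)$ for all $i$.
\end{proof}

\end{document}
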